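\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\height}{ht}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fn}{\mathfrak{n}}

\begin{document}

\title{Computing compatibly Frobenius split subvarieties in polynomial time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 14B05, 68W30}
\keywords{Frobenius splitting, compatibly split, test ideal, algorithm, polynomial time}

\begin{abstract}
We give a closed formula for the centers of each codimension of a Frobenius near-splitting, surjective or not. It yields a polynomial time algorithm for finding compatibly split subvarieties. We also prove the optimal bound on their number and degrees.
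\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a variety over a perfect field $k$ of characteristic $p>0$, equipped with a Frobenius splitting. Many applications of the splitting go through the subvarieties that it splits compatibly \cite{BK05}, and these are finite in number \cite{KM09,Sch09}. Katzman and Schwede \cite{KS12} gave an algorithm that finds them all, and a variant for maps that are not surjective. Starting from one compatible prime, they compute a singular locus, colon ideals, a test ideal and a primary decomposition, and then begin again from each new prime. Katzman and Zhang \cite{KZ14} extended the method to modules, and Boix and Katzman \cite{BK14} gave a procedure for fixed ideals over finite fields; see also \cite{B+19}. We know of no polynomial bound for the running time of any of these procedures. In this paper we prove the following.

\medskip
\begin{quote}
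Over a finite field, the compatibly split subvarieties can be found deterministically in polynomial time. Over any perfect field, linear algebra and factorization in one variable suffice. The map need not be surjective.
\end{quote}
\medskip

As in \cite{KS12}, the problem reduces to the ring $S=k[x_1,\dots,x_n]$. Let $q=p^e$. A nonzero $S$-linear map $F^e_*S\to S$ has the form $\phi(f)=\Phi(zf)$, where $\Phi$ is the trace map and $0\neq z\in S$. An ideal $J$ is \emph{compatible} if $\phi(J)\subseteq J$. Every prime containing $\phi(S)$ is trivially compatible, and we call the other compatible primes the \emph{centers} of $\phi$. Let $S_m$ be the space of polynomials of degree at most $m$, let $s$ be the number of terms of $z$, and put
\[
d=\Big\lfloor \frac{\deg z}{q-1}\Big\rfloor,\qquad D=\dim_kS_d=\binom{n+d}{n}.
\]

\begin{theorem}\label{thm:main}
There is a deterministic algorithm which finds, for every center $P$, its height, a basis of $W_P=P\cap S_d$, and a polynomial $a_P\in S_d$ such that
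\[
P=(W_PS:a_P).
\]
If $\phi$ is surjective, then $P=W_PS$. The algorithm uses arithmetic in $k$, $p$-th roots in $k$, and factorizations of polynomials in one variable of degree at most $D$. The number of these operations is polynomial in $n$, $s$, $D$ and $\log q$. If $k$ is finite, the number of bit operations is polynomial in the length of the dense encoding of $z$.
\end{theorem}

For a splitting of $\mathbb P^{n-1}$ we have $d=n$ and $D\leq 4^n$, while there can be $2^n$ centers. The colon cannot be avoided when $\phi$ is not surjective: the dense encoding of generators of $P$ may then have superpolynomial length (Example \ref{ex:large}).

The recursion of \cite{KS12} is replaced by a formula. For $U\subseteq\{1,\dots,n\}$, keep those terms of $z$ in which the exponent of $x_i$ is $-1$ modulo $q$ for all $i\in U$, and divide their sum by $\prod_{i\in U}x_i^{q-1}$. Call the result $z_U$. For $t\gg0$ put
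\[
\sigma=\phi^t(S),\qquad \fa_c=\phi^t\Big(\sum_{|U|<c}z_U\,\sigma\Big).
\]
We will see that these ideals do not depend on $t$. Note that $\sigma=S$ if $\phi$ is surjective.

\begin{theorem}\label{thm:formula}
For every $c\geq0$:
\begin{itemize}
\item[(a)] $\fa_c$ is the smallest compatible ideal that lies in no center of height less than $c$;
\item[(b)] $(\fa_c:\fa_{c+1})$ is the intersection $I_c$ of the centers of height $c$.
\end{itemize}
\end{theorem}

Thus $\fa_1$ is the test ideal, and the $\fa_c$ are its analogues in higher codimension. We also bound the output. Here $\deg P$ is the degree of the projective closure of $V(P)$.

\begin{theorem}\label{thm:bound}
The centers of height $c$ satisfy $\sum_P\deg P\leq\binom dc$. If $k$ is infinite, then for all $n$, $d$ and $q$ there is a $z$ for which equality holds for every $c\leq n$.
\end{theorem}

Lastly, over a finite field we treat modules. We compute a composition series in polynomial time, and list all fixed submodules in time polynomial in the input size and their number (Theorem \ref{thm:modules}).

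\section{Notation and background}

\begin{convention}
We omit $F^e_*$ and regard $\phi$ as an additive map with $\phi(g^qf)=g\phi(f)$. The trace $\Phi$ sends $(x_1\cdots x_n)^{q-1}$ to $1$, and the other monomials with all exponents less than $q$ to $0$. An ideal $J$ is \emph{fixed} if $\phi(J)=J$. A product of $k$-subspaces of $S$ means the span of the products of their elements. Our algorithms may ask for any number of distinct elements of $k$, up to $|k|$.
\end{convention}

The rule $\phi(f/g)=\phi(fg^{q-1})/g$ extends $\phi$ to any localization, and forming $\phi(J)$ commutes with localization. We will often use that
\begin{equation}\label{eq:fixed}
fJ=\phi^t(f^{q^t}J)\subseteq\phi^t(fJ)\qquad\text{if $J$ is fixed and $f\in S$.}
\end{equation}

\begin{lemma}[{\cite[Lemma 1.6]{Fed83}}]\label{lem:fedder}\leavevmode
\begin{itemize}
\item[(a)] Every $q^{-1}$-linear map on $S/I$ is induced by a map on $S$ compatible with $I$.
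\item[(b)] For ideals $J,J'$ we have $\phi(J)\subseteq J'$ if and only if $zJ\subseteq J'^{[q]}$.
\item[(c)] Let $P$ be prime and let $\pi_1,\dots,\pi_c$ be a regular system of parameters of $S_P$. Then $P$ is a center if and only if $z\equiv w(\pi_1\cdots\pi_c)^{q-1}$ modulo $P^{[q]}S_P$ for a unit $w$.
\end{itemize}
\end{lemma}

Part (c) follows from (b), because $P^{[q]}$ is $P$-primary and $(\pi_1\cdots\pi_c)^{q-1}$ generates the socle of $S_P/P^{[q]}S_P$.

We now pass from ideals to vector spaces. For $f\in S$ there is a unique expression
\[
zf=\sum_{\beta\in\{0,\dots,q-1\}^n}(T_\beta f)^q\,x^\beta ,
\]
namely $T_\beta f=\phi(x^{(q-1,\dots,q-1)-\beta}f)$. For a $k$-subspace $W\subseteq S$ put
\[
C(W)=\sum_\beta T_\beta(W),\qquad \Gamma(W)=C(S_1W)\supseteq C(W).
\]
These are $k$-subspaces because $k$ is perfect. Both operations preserve compatible ideals.

\begin{lemma}\label{lem:C}\leavevmode
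\begin{itemize}
\item[(a)] $\phi(WS)=C(W)S$.
\item[(b)] $\deg T_\beta f\leq(\deg z+\deg f)/q$. Hence $C(S_{m+1})\subseteq S_m$ for $m\geq d$, and both $C$ and $\Gamma$ preserve such $S_m$.
\item[(c)] $C(S_mW)\subseteq S_mC(W)$ for all $m\geq0$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) holds because the $x^\beta$ generate $S$ over $S^q$. The first claim of (b) is clear from the definition, and the rest follows from $\deg z<(q-1)(m+1)$. For (c) it is enough to treat $m=1$. Comparing the expressions for $zf$ and $zx_if$ shows that each $T_\beta(x_if)$ has the form $T_\gamma f$ or $x_iT_\gamma f$.
\end{proof}

If $W$ is finite dimensional and $C(W)\subseteq W$, the chain $C^t(W)$ descends. We write $C^\infty(W)$ for its stable value. For a compatible ideal $J$ put
\[
N(J)=C^\infty(J\cap S_d),
\]
so that $C(N(J))=N(J)$. Part (c) of the next lemma lets us find $N(J)$ without a membership test for $J$.

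\begin{lemma}\label{lem:core}
Let $J$ be a compatible ideal.
\begin{itemize}
\item[(a)] If $G\subseteq J$ is finite dimensional, then $C^t(G)\subseteq N(J)$ for $t\gg0$.
\item[(b)] $\phi^t(J)=N(J)S$ for $t\gg0$, and this ideal is fixed.
\item[(c)] If $A$ is finite dimensional and $\Gamma(A)\subseteq A$, then $AS$ is compatible and $N(AS)=C^\infty(A)$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:C}(b), $C^t(G)\subseteq J\cap S_d$ for $t\gg0$, which gives (a). Taking $G$ to generate $J$, we get
\[
\phi^t(J)=C^t(G)S\subseteq N(J)S=C^t(N(J))S\subseteq\phi^t(J),
\]
which gives (b).

In (c), compatibility follows from Lemma \ref{lem:C}(a), and $C^\infty(A)\subseteq N(AS)$ follows from (a). Lemma \ref{lem:C}(c) gives $C(S_jA)\subseteq S_{j-1}\Gamma(A)\subseteq S_{j-1}A$ for $j\geq1$, and so $C^j(S_jA)\subseteq A$. Choose $j$ with $N(AS)\subseteq S_jA$. Then $N(AS)=C^j(N(AS))\subseteq A$, and hence $N(AS)\subseteq C^\infty(A)$.
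\end{proof}

In particular $\sigma=N(S)S$ is well defined and fixed. A prime $P$ contains $\sigma$ if and only if it contains $\phi(S)$, since otherwise $\phi$ is surjective on $S_P$. By Lemma \ref{lem:fedder}(b), this happens exactly when $z\in P^{[q]}$.

\begin{lemma}\label{lem:radical}
Let $J$ be a compatible ideal. Then $(J:\sigma)$ is radical, and each of its minimal primes either contains $\sigma$ or is a center containing $J$. Moreover $J\sigma\subseteq(J\cap S_d)S$.
\end{lemma}

\begin{proof}
If $f^q\sigma\subseteq J$, then $f\sigma=\phi(f^q\sigma)\subseteq J$. So $(J:\sigma)$ is radical. If $P$ is a minimal prime of it and $\sigma\not\subseteq P$, then $PS_P=JS_P$ is compatible. Therefore $P=PS_P\cap S$ is compatible. Finally, $J\sigma\subseteq\phi^t(J)=N(J)S$ for $t\gg0$, by \eqref{eq:fixed} and Lemma \ref{lem:core}(b).
\end{proof}

\section{The steps of the algorithm}

Every subspace below lies in $V=S_{3d+1}$. Steps (1) and (2) compute the ideals $\fa_c$. Step (3) computes the colon ideals of Theorem \ref{thm:formula} in low degree. Steps (4) and (5) separate their components.

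\begin{itemize}
\item[(1)] Compute $H=C^\infty(S_d)$.

\item[(2)] For $0\leq c\leq\min(n,d)+1$, compute
\[
G_c=\sum_{|U|<c}C(z_UH),\qquad A_c=\sum_{t\geq0}\Gamma^t(G_c),\qquad N_c=C^\infty(A_c).
\]
We will show that $N_c=N(\fa_c)$. Now carry out the remaining steps for each $c$ with $0\leq c\leq\min(n,d)$.

\item[(3)] Compute
\[
B_c=\{g\in V: C^t(kg)\subseteq N_c\text{ for some }t\},\qquad
Y_c=\{f\in S_{2d}: fN_{c+1}\subseteq B_c\}.
\]
We will show that $Y_c=I_c\cap S_{2d}$. If $1\in Y_c$, there are no centers of height $c$; go to the next $c$.

\item[(4)] Put $\overline N=N_{c+1}/(N_{c+1}\cap Y_c)$, and compute
\[
E=\{\varepsilon\in\End_k(\overline N): a\,\varepsilon(b)=b\,\varepsilon(a)\text{ in }S_{2d}/Y_c\text{ for all }a,b\in\overline N\}.
\]
This is a product of fields, one for each center of height $c$. Find its primitive idempotents.

\item[(5)] For each primitive idempotent $\varepsilon$, choose $a\in N_{c+1}$ lifting a nonzero element of $\varepsilon\overline N$. Output $c$, $a$, and a basis of $\{f\in S_d: fa\in Y_c\}$.
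\end{itemize}

\section{The proof of correctness and the running time}

We start with the observation on which everything rests: the polynomials $z_U$ detect the height of a center.

\begin{lemma}\label{lem:derivative}
Let $P$ be a prime ideal.
\begin{itemize}
\item[(a)] If $\sigma\subseteq P$, then $z_U\in P$ for all $U$.
\item[(b)] If $P$ is a center of height $c$, then $z_U\in P$ for all $U$ with $|U|<c$, and $z_U\notin P$ for some $U$ with $|U|=c$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\kappa$ be the residue field of $S_P$. Given $U$, let $\Lambda=\kappa[\xi_j:j\in U]/(\xi_j^q:j\in U)$, with maximal ideal $\fn$. Define a local homomorphism of $k$-algebras
\[
\theta:S_P\to\Lambda,\qquad \theta(x_j)=\begin{cases}\bar x_j+\xi_j&j\in U,\\ \bar x_j&j\notin U.\end{cases}
\]
Modulo $p$, the binomial coefficient $\binom{a}{q-1}$ is $1$ if $a\equiv-1\pmod q$, and $0$ otherwise. So the coefficient of $\prod_{j\in U}\xi_j^{q-1}$ in $\theta(z)$ is the image of $z_U$ in $\kappa$. Also $\theta(P^{[q]})\subseteq\fn^{[q]}=0$. This proves (a).

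In (b), Lemma \ref{lem:fedder}(c) gives
\[
\theta(z)=\theta(w)\prod_{i=1}^c\theta(\pi_i)^{q-1}\in\fn^{c(q-1)}.
\]
This power of $\fn$ is zero if $|U|<c$, which proves the first claim.

Since $k$ is perfect, the matrix $(\partial\pi_i/\partial x_j)$ has rank $c$ over $\kappa$. Let $U$ index $c$ independent columns. Then the $\theta(\pi_i)$ generate $\fn$ and have $q$-th power zero. They are therefore the images of the $\xi_j$ under a $\kappa$-algebra automorphism of $\Lambda$. It follows that $\theta(z)$ is a nonzero element of $\fn^{c(q-1)}=\kappa\cdot\prod_{j\in U}\xi_j^{q-1}$, and so $z_U\notin P$.
\end{proof}

Since $z_U=0$ for $|U|>d$, every center has height at most $\min(n,d)$.

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Put $\fg_c=\sum_{|U|<c}z_U\sigma$. By \eqref{eq:fixed} we have $\fg_c\subseteq\phi(\fg_c)$, so the chain $\phi^t(\fg_c)$ ascends. Its stable value $\fa_c$ is fixed, and is the smallest compatible ideal containing $\fg_c$.

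(a) By Lemma \ref{lem:derivative}(b), no center of height less than $c$ contains $\fg_c$. Conversely, let $J$ be a compatible ideal lying in no such center. By Lemma \ref{lem:radical}, each minimal prime of $(J:\sigma)$ contains $\sigma$ or is a center of height at least $c$. By Lemma \ref{lem:derivative}, it contains $z_U$ for all $|U|<c$. As $(J:\sigma)$ is radical, we get $\fg_c\subseteq J$, and so $\fa_c\subseteq J$.

(b) By (a), a center contains $\fa_c$ if and only if its height is at least $c$. Hence $(\fa_c:\fa_{c+1})\subseteq I_c$. Now let $f\in I_c$ and $|U|\leq c$. A minimal prime of $(\fa_c:\sigma)$ contains $f$ if it is a center of height $c$. In every other case it contains $z_U$, by Lemmas \ref{lem:radical} and \ref{lem:derivative}. Thus $fz_U\sigma\subseteq\fa_c$, that is, $f\fg_{c+1}\subseteq\fa_c$. For $t\gg0$ we obtain
\[
f\fa_{c+1}=\phi^t(f^{q^t}\fg_{c+1})\subseteq\phi^t(\fa_c)=\fa_c.\qedhere
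\]
\end{proof}

The proof also shows that each center of height $c$ is a minimal prime of $(\fa_c:\sigma)$. So there are finitely many centers. We now verify the claims made in steps (2) and (3).

\begin{lemma}\label{lem:steps23}
We have $A_c\subseteq V$, $N_c=N(\fa_c)$, $N_cS=\fa_c$ and $Y_c=I_c\cap S_{2d}$.
\end{lemma}

\begin{proof}
Since $(2\deg z+d)/q<2d+2$, Lemma \ref{lem:C}(b) puts $G_c$, and hence $A_c$, inside $S_{2d+1}$. We have $HS=\sigma$, so $G_cS=\phi(\fg_c)$, an ideal between $\fg_c$ and $\fa_c$. The ideal $A_cS$ is compatible, contains $G_c$, and lies in $\fa_c$. So $A_cS=\fa_c$. Lemma \ref{lem:core} now gives $N_c=N(\fa_c)$ and, as $\fa_c$ is fixed, $N_cS=\fa_c$.

Let $f\in S_{2d}$, so that $fN_{c+1}\subseteq V$. If $f\in I_c$, then $fN_{c+1}\subseteq\fa_c$, and Lemma \ref{lem:core}(a) gives $f\in Y_c$. Conversely, if $f\in Y_c$, then for $t\gg0$
\[
f\fa_{c+1}\subseteq\phi^t(f\fa_{c+1})=C^t(fN_{c+1})S\subseteq\fa_c
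\]
by \eqref{eq:fixed}. So $f\in I_c$.
\end{proof}

Next we treat steps (4) and (5).

\begin{lemma}\label{lem:steps45}
Let $P_1,\dots,P_m$ be the centers of height $c$, where $m\geq1$. Then $E$ is a product of $m$ fields, and $\dim_kE\leq D$. Number the primitive idempotents suitably. Then for the $i$-th one, step (5) returns $W_{P_i}$ and an element $a$ with $P_i=(W_{P_i}S:a)$.
\end{lemma}

\begin{proof}
Let $Q_i=\bigcap_{j\neq i}P_j$ and $J_i=\fa_{c+1}\cap Q_i$. The compatible ideal $J_i$ lies neither in $P_i$ nor in any center of height less than $c$, since neither $\fa_{c+1}$ nor $Q_i$ does. Theorem \ref{thm:formula}(a) therefore gives
\[
\fa_{c+1}=J_1+\dots+J_m.
\]
Write $N_{c+1}\subseteq\sum G'_i$ with $G'_i\subseteq J_i$ finite dimensional, and apply $C^t$ for $t\gg0$. By Lemma \ref{lem:core}(a), $N_{c+1}\subseteq\sum N(J_i)$. The reverse inclusion is clear.

Embed $S/I_c$ in the product $\prod\kappa_i$ of the residue fields of the $P_i$. The image $\overline N_i$ of $N(J_i)\subseteq Q_i$ lies in the factor $\kappa_i$, so $\overline N=\bigoplus\overline N_i$. Each $\overline N_i$ is nonzero, because $N_{c+1}$ generates $\fa_{c+1}\not\subseteq P_i$.

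Let $\varepsilon\in E$, and choose $0\neq b_i\in\overline N_i$ for each $i$. The equations $b_i\,\varepsilon(a)=a\,\varepsilon(b_i)$ show that $\varepsilon$ is multiplication by an element of $\prod\kappa_i$. Conversely, every element of $\prod\kappa_i$ that preserves $\overline N$ gives an element of $E$. Hence
\[
E=\prod E_i,\qquad E_i=\{\rho\in\kappa_i:\rho\overline N_i\subseteq\overline N_i\}.
\]
Each $E_i$ is a domain of dimension at most $\dim_k\overline N_i$, hence a field, and $\dim_kE\leq D$. The primitive idempotents of $E$ are the projections onto the $\overline N_i$.

The element $a$ chosen for $\overline N_i$ lies in $Q_i$ but not in $P_i$. So $(I_c:a)=P_i$, and the space returned is $W_{P_i}$. Finally $a\in\fa_{c+1}\subseteq\sigma$, so $aP_i\subseteq W_{P_i}S\subseteq P_i$ by Lemma \ref{lem:radical}. As $a\notin P_i$, this gives $P_i=(W_{P_i}S:a)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
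The output is correct by Lemmas \ref{lem:steps23} and \ref{lem:steps45}. If $\phi$ is surjective, then $\sigma=S$, and $P=W_PS$ by Lemma \ref{lem:radical}. It remains to count operations.

We have $\dim V\leq(n+1)D^3$, and there are at most $D$ subsets $U$ with $|U|\leq d$. To find all the nonzero $T_\beta f$, multiply $f$ by $z$, sort the terms by their exponents modulo $q$, and take $q$-th roots of the coefficients. In particular, at most $s\dim V$ of the maps $T_\beta$ are nonzero on $V$. They are semilinear, so images and preimages of subspaces can be found by Gaussian elimination.

The space $B_c$ is the stable value of the ascending chain that starts at $N_c$ and replaces $B$ by $\{g\in V:T_\beta g\in B\text{ for all }\beta\}$. This chain and those in steps (1) and (2) are monotone, and each stops at its first repetition. So each has at most $\dim V$ steps. The spaces $Y_c$ and $E$, and the space in step (5), are solution spaces of linear systems of polynomial size.

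To split $E$, let $b_0,\dots,b_{h-1}$ be a basis. Since $k$ is perfect, $E$ has $h$ distinct $k$-algebra homomorphisms to $\bar k$. Two of them agree on $\sum\lambda^jb_j$ for at most $h-1$ values of $\lambda\in k$. If $|k|\geq h^3$, then trying $h^3$ values of $\lambda$ produces a generator of the algebra $E$. Factoring its minimal polynomial gives the idempotents. If $|k|<h^3$, compute instead the subalgebra $\{\varepsilon:\varepsilon^{|k|}=\varepsilon\}\cong k^m$ by linear algebra. Its common eigenspaces on $\overline N$ are the $\overline N_i$, and they are found by factoring the minimal polynomials of the elements of a basis.

Now let $k$ be finite. If $d=0$, the only center is $0$. If $d\geq1$, then $p\leq q\leq\deg z+1$. So $n$, $s$, $D$ and $q$ are all at most the number $\binom{n+\deg z}{n}$ of coefficients in the dense encoding. Berlekamp's algorithm \cite{Ber70} factors a polynomial over $k$ deterministically in time polynomial in its degree, $p$ and $\log|k|$. This finishes the proof.
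\end{proof}

We can now solve the problem in the form in which \cite{KS12} poses it.

\begin{corollary}
Let $I$ be a compatible ideal generated in degree at most $m$, and suppose that $\phi$ induces a surjective map on $R=S/I$. Then generators for all compatible ideals of $R$ can be listed with a number of operations per ideal that is polynomial in $n$, $s$, $D$, $\log q$ and the size of the dense encoding of the generators of $I$.
\end{corollary}

\begin{proof}
Running step (3) in $S_{m+2d}$ gives $I_c\cap S_{m+d}$. Since $P=(I_c:a_P)$, this decides which centers contain $I$. Also $P\subseteq P'$ if and only if $W_P\subseteq W_{P'}$, because $P\sigma\subseteq W_PS$.

Surjectivity gives $I+\sigma=S$. So a compatible ideal $J\supseteq I$ satisfies $J=(J:\sigma)$ and $J=J\sigma+I$. By Lemma \ref{lem:radical}, $J$ is the intersection of a unique antichain of centers, and $J=(J\cap S_d)S+I$. Here $J\cap S_d$ is the intersection of the corresponding spaces $W_P$. Conversely, any intersection of centers is compatible. There are at most $D$ centers of each height, and their antichains can be listed by backtracking with polynomial delay.
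\end{proof}

\section{An algorithm for modules}

In this section $k$ is finite and $M=S^r$. Let $\phi(v)=\Phi(Zv)$, where $Z$ is a nonzero $r\times r$ matrix over $S$ and $\Phi$ acts on each coordinate. Define $d$ and $D$ from the largest degree of an entry of $Z$, and let $s$ be the total number of terms. The definitions of $T_\beta$, $C$, $\Gamma$ and $N$ carry over to submodules of $M$. So do \eqref{eq:fixed} and Lemmas \ref{lem:C} and \ref{lem:core}, with the same proofs.

We use a theorem of R\'onyai \cite{Ron90}. Given square matrices over $\mathbb F_p$, one can find a nontrivial common invariant subspace, or show that there is none, deterministically in time polynomial in $p$ and the input size.

\begin{theorem}\label{thm:modules}
In time polynomial in $n$, $r$, $s$, $D$, $p$, $\log q$ and $\log|k|$, one can find generators of degree at most $d$ for a chain of fixed submodules
\[
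0=M_0\subsetneq M_1\subsetneq\dots\subsetneq M_\ell=\phi^t(M)\qquad(t\gg0)
\]
that cannot be refined. Each ideal $(M_{i-1}:M_i)$ is prime. These primes include all minimal primes of $M_\ell/L$, for every compatible $L\subseteq M_\ell$. Moreover, all fixed submodules can be listed in time polynomial in the same parameters and the number of such submodules.
\end{theorem}

\begin{proof}
Call a $k$-subspace $A\subseteq(S_d)^r$ \emph{stable} if $\Gamma(A)\subseteq A$, and then put $A^\flat=C^\infty(A)S$. By Lemma \ref{lem:core}, $A^\flat$ is fixed and $N(A^\flat)=C^\infty(A)$. The stable subspaces are the $\mathbb F_p$-subspaces invariant under a generator of $k$ and the maps $v\mapsto T_\beta v$ and $v\mapsto T_\beta(x_iv)$. Only polynomially many of these maps are nonzero. So R\'onyai's theorem yields a maximal chain of stable subspaces.

Let $A'\subsetneq A$ be consecutive in this chain, and let $M'$ be fixed with $A'^\flat\subseteq M'\subseteq A^\flat$. The stable subspace $A'+(M'\cap A)$ contains $N(M')$, and it equals $A'$ or $A$. In the first case $N(M')\subseteq C^\infty(A')$, so $M'=A'^\flat$. In the second case $C^\infty(A)\subseteq C^\infty(A')+M'=M'$, so $M'=A^\flat$. Applying $\flat$ and deleting repetitions therefore gives the required chain.

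Suppose that $fgM_i\subseteq M_{i-1}$ and $gM_i\not\subseteq M_{i-1}$. By \eqref{eq:fixed}, the module $M_{i-1}+\phi^t(gM_i)$ contains $gM_i$ and is fixed for $t\gg0$. So it is $M_i$. Then $fM_i\subseteq M_{i-1}+\phi^t(f^{q^t}gM_i)\subseteq M_{i-1}$. Hence $(M_{i-1}:M_i)$ is prime.

The module $M_\ell/L$ has a filtration with factors $M_i/L_i$, where $L_i=M_{i-1}+(L\cap M_i)$. If $L_i\neq M_i$, then $\phi^t(L_i)=M_{i-1}$ for $t\gg0$, and \eqref{eq:fixed} gives $(L_i:M_i)=(M_{i-1}:M_i)$. This proves the claim about minimal primes.

For the listing, let $M'$ be fixed, and let $A$ be the smallest stable subspace containing $N(M')$. Then $A^\flat=M'$, and $B^\flat\neq M'$ for every stable $B\subsetneq A$. If $M''\subsetneq M'$ is fixed, then $M''\cap A$ is a proper stable subspace containing $N(M'')$. So $M''\subseteq B^\flat$ for some maximal stable $B\subsetneq A$. Hence, starting from $M_\ell$ and passing repeatedly from $M'$ to these $B^\flat$, we reach every fixed submodule. Repetitions are detected by comparing the spaces $N(\cdot)$.

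Distinct maximal $B_1,B_2$ satisfy $B_1^\flat+B_2^\flat=A^\flat$, so $B_1^\flat\neq B_2^\flat$. Thus the number of maximal $B$ is at most the number of fixed submodules. The maximal $B$ are the kernels of the nonzero maps from $A$ to its composition factors $\Sigma$, as modules over the operators above. For each $\Sigma$, these kernels correspond bijectively to the lines in $\Hom(A,\Sigma)$ over the finite field $\End(\Sigma)$. So they can be listed in polynomial time each.
\end{proof}

\section{Further remarks}

\subsection{The size of the output}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
Over $\bar k$, a center $P$ becomes a radical ideal whose components have height $\height P$ and total degree $\deg P$. These components are centers by Lemma \ref{lem:fedder}(c). So we may assume $k=\bar k$, and that there is a center of height $c$.

By the same lemma, the centers depend only on $z$ and $q$, and not on the coordinates. Choose general linear coordinates $y_1,\dots,y_{n-c},u_1,\dots,u_c$. Then, for each center $P$ of height $c$, the ring $S/P$ is finite of rank $\deg P$ over $k[y]$. Put $L=k(y)$ and $R=L[u]/I_cL[u]$. This is the product of the residue fields of these centers, so $\dim_LR=\sum\deg P$. Since $\sigma R=R$, the map induced by $\phi$ on $R$ is surjective.

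Let $m$ be least such that the polynomials of $u$-degree at most $m$ map onto $R$. Their images under $\phi$ also map onto $R$. The definition of $\Phi$ gives
\[
\deg_u\phi(f)\leq\frac{\deg z+\deg_uf-c(q-1)}{q}\qquad(f\in L[u]).
\]
By minimality, $qm\leq\deg z+m-c(q-1)$, and so $m\leq d-c$. Therefore $\dim_LR\leq\binom{(d-c)+c}{c}=\binom dc$.

For equality, take $z=(\ell_1\cdots\ell_d)^{q-1}$, where the $\ell_i$ are general polynomials of degree one. By Lemma \ref{lem:fedder}(c), any $c\leq n$ of the $\ell_i$ generate a center of height $c$. These $\binom dc$ centers are distinct.
\end{proof}

One would like Theorem \ref{thm:main} to return generators of each center even when $\phi$ is not surjective. In the dense encoding this cannot be done in polynomial time. The example below is in the spirit of the monomial curves of \cite{CD03}.

\begin{example}\label{ex:large}
Let $S=k[x,y,u_0,\dots,u_r]$ with $r\geq1$, so that $n=r+3$. Let $P$ be the kernel of the map to $k[v,w]$ given by
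\[
y\mapsto v,\qquad x\mapsto vw,\qquad u_0\mapsto vw^{2^r},\qquad u_i\mapsto vw^{2^r+2^{i-1}}\quad(i\geq1).
\]
Then $P$ has height $r+1$. After inverting the variables, it is generated by the $r+1$ binomials
\[
u_1y-u_0x,\qquad u_{i+1}u_0-u_i^2\quad(1\leq i<r),\qquad u_0^3-yu_r^2.
\]
Let $z$ be the $(q-1)$-st power of their product. Then $P$ is a center by Lemma \ref{lem:fedder}(c), and $d=2r+3$.

The primes $P$ and $(u_0,\dots,u_r)$ are distinct and have the same height. So every generating set of $P$ has a member with a term $x^ay^b$. Its image $v^{a+b}w^a$ must cancel against that of a monomial involving some $u_i$, which forces $a\geq2^r$. For $q=2$ the input has $2^{O(r)}$ coefficients. The dense encoding of this generator has at least $\binom{n+2^r}{n}=2^{\Omega(r^2)}$ coefficients.
\end{example}

Factorization cannot be avoided either. If $n=1$ and $z=f^{q-1}$ with $f$ squarefree, the nonzero centers are generated by the irreducible factors of $f$.

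\subsection{Relation to earlier work}

The contraction of degrees in Lemma \ref{lem:C}(b) is well known \cite{And00,BMS08,Bli13}. It is used in \cite[\S6.1]{KS12} to bound the length of one loop, and in \cite{BK14} to bound the generators of fixed ideals. The stabilization of $\phi^t(J)$ and the radicality in Lemma \ref{lem:radical} are standard in the theory of Cartier modules \cite{BB11}, and $\sigma$ is the non-$F$-pure ideal of \cite{FST11}. Building a test ideal by an ascending chain follows \cite{KS12}.

The local shape of $z$ along a center is central to \cite{KM09}. Differential operators are applied to Fedder's ideal in \cite{Fed83,DNS25} in order to study $F$-purity. Lemma \ref{lem:derivative} is of the same nature, but we have not found Theorem \ref{thm:formula} in the literature. Separating components by means of a small commutative algebra follows the factoring algorithms of Berlekamp \cite{Ber70}, Niederreiter \cite{Nie93} and Gao \cite{Gao03}.

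For splittings of projective space, where $d=n$, the bound of Theorem \ref{thm:bound} is due to Schwede and Tucker \cite{ST10} for the number of centers. For their degrees it follows from Huneke and Watanabe \cite{HW15}. Theorem \ref{thm:bound} needs neither homogeneity nor surjectivity.

We note three limitations. Over an infinite field we count field operations, and do not bound the size of the coefficients. Theorem \ref{thm:modules} is proved only for finite fields; it presents its primes as annihilators, and does not single out those listed in \cite{KZ14}. Finally, we do not compute the ideals compatible with \emph{all} $p^{-e}$-linear maps on a ring that is not $\mathbb Q$-Gorenstein. Ajit \cite{Aji26} shows that a single map has the same test ideal as the whole Cartier algebra, but his construction starts from generators of that ideal.

\section{The algorithm at work}

The following examples can be checked by hand. In both, $S=k[x,y]$ and $q=2$.

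\begin{example}
Let $z=x^2+xy+y^2$. Then $d=2$, $\phi$ is a splitting, and $H=S_2$. We have $z_{\{1\}}=y$, $z_{\{2\}}=x$ and $z_{\{1,2\}}=1$. Hence
\[
\fa_1=(z),\qquad\fa_2=(x,y),\qquad\fa_3=S,
\]
and so $I_0=0$, $I_1=(z)$ and $I_2=(x,y)$.

For $c=1$, the space $N_2$ has basis $x,y,x^2,xy,y^2$. Put $\omega=x/y$ in the total quotient ring of $S/(z)$. Then $\overline N=k[\omega]y\oplus k[\omega]y^2$, and $E=k[\omega]\cong k[T]/(T^2+T+1)$. If $k=\mathbb F_2$, then $E$ is a field, and $(z)$ is the only center of height one. If $k$ contains a root $\lambda$ of $T^2+T+1$, then $E$ splits. Step (5) may then choose $a=x+\lambda y$ and $a=x+\lambda^2y$, and it returns the centers $(x+\lambda^2y)$ and $(x+\lambda y)$.
\end{example}

\begin{example}
Let $z=y^2+x^3$. Both $C(k)$ and $C(ky)$ equal $kx+ky$. So $\sigma=(x,y)$, and $\phi$ is not surjective. We have $\phi(z\sigma)=z\Phi(\sigma)=(z)$, so $\fa_1=(z)$.

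Since $z_{\{1\}}=x^2$, the ideal $\fa_2$ contains $x^2y$. Applying $C$ repeatedly produces $xy$, then $y$, then $x$. Thus $\fa_2=\fa_3=\sigma$. Theorem \ref{thm:formula} gives $I_0=0$, $I_1=(z)$ and $I_2=S$, so the centers are $0$ and $(z)$. The prime $(x,y)$ is compatible only because it contains $\phi(S)$, and the algorithm does not list it.
\end{example}

\end{document}
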